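\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\medskip\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\GL}{\mathrm{GL}}
\begin{document}

\title{On finitely generated locally compact groups:\\ strong completeness and compact presentation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nikolov and Segal showed that subgroups of finite index in a topologically finitely generated profinite group are open. We extend this from profinite groups to all compactly presented locally compact groups. With no assumption on the number of generators, we show that a compactly presented group has the same abstract homomorphisms to finite groups as its profinite completion.

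Without compact presentation these statements are false, and we determine the extent of the failure: a finite group is the quotient of a topologically finitely generated locally compact group by a dense normal subgroup if and only if it is soluble.
\end{abstract}

\section*{Contents}

\noindent\S 1. Introduction

\noindent\S 2. The Key Theorem

\noindent\S 3. Extending homomorphisms

\noindent\S 4. Proof of the Key Theorem

\noindent\S 5. Realizing soluble groups

\section{Introduction}

Call a topological group \emph{strongly complete} if all its subgroups of finite index are open, or equivalently, if all its homomorphisms to profinite groups are continuous. (Subgroups and homomorphisms are meant in the abstract sense unless we say otherwise.) Nikolov and Segal \cite{NS1} solved a problem of Serre by showing that topologically finitely generated profinite groups have this property.

It is natural to ask whether local compactness can take the place of compactness. Connected groups cause no trouble, so the question is about totally disconnected groups. These have open profinite subgroups, but the theorem of \cite{NS1} need not apply to any of them. For example, if $Q\neq1$ is finite then the unrestricted wreath product $Q^{\Z}\rtimes\Z$ is topologically finitely generated, while none of its compact open subgroups is strongly complete.

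The answer turns out to depend on the relations of the group. A locally compact group is \emph{compactly presented} if it has a presentation in which the generators form a compact set and the relators have bounded length. Among such groups are all compact groups, all connected groups, all finitely presented discrete groups, and all groups that act continuously, properly and cocompactly on a tree or other simply connected locally finite complex; see \cite{CH}.

\begin{theorem}\label{main}
Every compactly presented locally compact group that is topologically finitely generated is strongly complete.
\end{theorem}

The theorem of \cite{NS1} is the profinite case. The next two results say what happens when the two hypotheses are removed.

\subsection*{Removing the hypotheses}

Let $\widehat G$ be the inverse limit of the quotients of $G$ by its \emph{open} normal subgroups of finite index, and let $\iota:G\to\widehat G$ be the natural map. We say that a homomorphism $\phi:G\to Q$ \emph{extends to} $\widehat G$ if $\phi=\psi\iota$ for some homomorphism $\psi:\widehat G\to Q$. Neither $\phi$ nor $\psi$ is assumed continuous.

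\begin{theorem}\label{extend}
Let $G$ be a compactly generated locally compact group, and $\phi$ a homomorphism from $G$ onto a finite group $Q$.

\emph{(i)} If $G$ is compactly presented, then $\phi$ extends uniquely to $\widehat G$. Consequently a compactly presented group $G$ is strongly complete if and only if $\widehat G$ is.

\emph{(ii)} In any case, the induced homomorphism $G\to Q/\mathrm{Sol}(Q)$ extends uniquely to $\widehat G$, where $\mathrm{Sol}(Q)$ is the soluble radical of $Q$.
\end{theorem}

Thus for compactly presented groups there is no obstruction to strong completeness beyond the profinite one. In general there is another. Let $\Gamma$ be the discrete group of all matrices
\[
\begin{pmatrix}1&*&*\\0&t^{n}&*\\0&0&1\end{pmatrix}\qquad(n\in\Z)
\]
over $\F_p[t,t^{-1}]$, a variant of a group of P. Hall \cite{H}. It is finitely generated, and its centre is a direct sum of copies of $\F_p$ indexed by $\Z$. Form the central product $G$ of $\Gamma$ with the compact group $\F_p^{\Z}$, amalgamating this direct sum. Then $\Gamma$ is dense and normal in $G$, and $G/\Gamma$ is a non-zero $\F_p$-vector space. So $G$ has a dense subgroup of index $p$.

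The quotient in this example is abelian. However, part (ii) of Theorem \ref{extend} gives the only restriction:

\begin{theorem}\label{soluble}
The following are equivalent for a finite group $Q$.
\begin{description}
\item[(a)] $Q$ is soluble.
\item[(b)] $Q\cong G/N$ for some topologically finitely generated locally compact group $G$ and some dense normal subgroup $N$.
\item[(c)] $Q\cong\overline N/N$ for some normal subgroup $N$ of finite index in a topologically finitely generated locally compact group.
\end{description}
\end{theorem}

\subsection*{Dense normal subgroups}

We obtain Theorem \ref{main} from a result in which the index is unrestricted. From now on `t.d.l.c.' stands for `totally disconnected locally compact'.

\begin{theorem}\label{dense}
Let $G$ be a compactly presented t.d.l.c.\ group and $N$ a dense normal subgroup. If $N$ contains a finite set whose image generates $\widehat G$ topologically, then $G/N$ is abelian and divisible.
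\end{theorem}

The quotient can be non-trivial. Enlarge the centre of the integral Heisenberg group $N$ from $\Z$ to $\Z_p$. The result is a compactly presented group $G$ in which $N$ is dense, and $G/N\cong\Z_p/\Z$. Here $[G,G]=\Z$ is not closed, so the theorem of \cite{NS1} on derived groups does not carry over.

The theorem on locally finite words does carry over. For $d\geq1$, a word $w$ is \emph{$d$-locally finite} if its verbal subgroup has finite index in the free group of rank $d$.

\begin{corollary}\label{verbal}
Let $G$ be a compactly presented locally compact group with $d$ topological generators, and $w$ a $d$-locally finite word. Then the subgroup $w(G)$, generated algebraically by the values of $w$, is open.
\end{corollary}

There is also a consequence for profinite groups that need not be topologically finitely generated.

\begin{corollary}\label{operators}
Let $\Gamma$ be a finitely generated group of continuous automorphisms of a profinite group $K$. If $K$ is topologically generated by finitely many $\Gamma$-orbits, then every $\Gamma$-invariant subgroup of finite index in $K$ is open.
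\end{corollary}

To see this, let $F$ be a free group of finite rank mapping onto $\Gamma$. The group $K\rtimes F$ satisfies the hypotheses of Theorem \ref{main}. If $H\leq K$ is $\Gamma$-invariant of finite index, then $H\rtimes F$ has finite index in $K\rtimes F$ and so is open.

At the other extreme, if $G$ is non-discrete and topologically simple, then $\widehat G=1$ and every non-trivial normal subgroup is dense. So Theorem \ref{dense} gives

\begin{corollary}\label{simple}
Every proper quotient of a non-discrete, compactly presented, topologically simple t.d.l.c.\ group is abelian and divisible. Such a group is therefore simple as an abstract group if and only if it is perfect.
\end{corollary}

We do not decide whether these groups are always perfect.

\subsection*{Arrangement of the paper}

Section 2 collects some background, states a Key Theorem, and derives from it Theorems \ref{dense} and \ref{main} and Corollary \ref{verbal}. Theorem \ref{extend} and the implication (c)$\Rightarrow$(a) of Theorem \ref{soluble} are proved in \S3. The Key Theorem itself is proved in \S4, by means of representation theory. Section 5 constructs the groups needed for (a)$\Rightarrow$(b); the implication (b)$\Rightarrow$(c) is trivial.

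\subsection*{Historical remarks}

Nikolov and Segal went on to treat power subgroups in \cite{NS2}, and abstract quotients and dense normal subgroups of compact groups in \cite{NS3} and \cite{NS4}. We use two of their theorems, quoted in \S2. In particular we give no new proof of the profinite case, and our positive results depend, through theirs, on the classification of finite simple groups. Strong completeness for profinite groups that are not topologically finitely generated is studied in \cite{SW} and \cite{Se}.

Kramer \cite{K} extended the theorem of \cite{NS1} to locally compact groups that are compact modulo their identity component. These groups are compactly presented. Nikolov (\cite{N1}, Proposition 2; see also \cite{N2}, Proposition 41) showed that a non-discrete, compactly generated, topologically simple t.d.l.c.\ group has only abelian proper quotients, provided that its compact open subgroups are topologically finitely generated. Further criteria for abstract simplicity, again under local hypotheses, are due to Caprace, Reid and Willis \cite{CRW}. Our results assume nothing about the compact open subgroups.

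Several ingredients come from elsewhere. The character theory in \S4 rests on a theorem of Navarro \cite{Na}. Lemma \ref{sin} is a slight variant of a result of Caprace and Monod \cite{CM}. Covering groups with finitely generated kernel were used in connection with dense normal subgroups in \cite{CRW}, \S5.4. The commutator argument in Lemma \ref{prosol} is close in spirit to the work on local composition factors in \cite{BM} and \cite{CRW}. For a single automorphism $\theta$, the map $x\mapsto x^{-1}\theta(x)$ that appears in Proposition \ref{fourier} was studied by Willis \cite{W}.

\subsection*{Notation}

Topological groups are Hausdorff. We write $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$. For a subgroup $H$, the \emph{set} of all $[h,y]$ with $h\in H$ is denoted by $[H,y]$. Angle brackets denote algebraic generation, and a bar denotes closure. The kernel of $\iota:G\to\widehat G$ is $R(G)$. For a group $Q$ and a set $I$, the Cartesian power is $Q^{I}$, and $Q^{(I)}$ is its subgroup of finitely supported elements.

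\section{The Key Theorem}

\subsection*{Background}

The two profinite results that we need are the following.

\begin{theorem}[\cite{NS1}, Theorem 1.1]\label{NSa}
A profinite group that is topologically finitely generated is strongly complete.
\end{theorem}

\begin{theorem}[\cite{NS3}, Theorem 1.6]\label{NSb}
Let the profinite group $P$ be topologically generated by a symmetric set $\{y_1,\dots,y_r\}$, and let $H$ be a closed normal subgroup. Then $[H,P]$ is the product of finitely many copies of the set $[H,y_1]\cdots[H,y_r]$. In particular it is closed.
\end{theorem}

Compact presentation passes to open subgroups of finite index (\cite{CH}, Propositions 1.D.3 and 1.D.4), and for discrete groups it means finite presentation. If $L$ is a closed normal subgroup of a locally compact group $G$, then by \cite{CH}, Proposition 8.A.10:
\begin{description}
\item[(P1)] if $G$ is compactly presented and $L$ is the normal closure of a compact set, then $G/L$ is compactly presented;
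\item[(P2)] if $G$ is compactly generated and $G/L$ is compactly presented, then $L$ is the normal closure of a compact set;
\item[(P3)] if $L$ and $G/L$ are compactly presented, then so is $G$.
\end{description}

The identity component $G^0$ is compactly generated, and it has no non-trivial quotient of finite exponent (\cite{K}, Lemma 4.1). So in proving Theorems \ref{main} and \ref{extend} and Corollary \ref{verbal} we may factor out $G^0$, and \emph{we shall assume that $G$ is totally disconnected}. By van Dantzig's theorem its compact open subgroups then form a base of neighbourhoods of $1$.

\begin{lemma}\label{gens}
Let $G$ be a compactly generated t.d.l.c.\ group, $U$ a compact open subgroup and $N$ a dense subgroup. Then $G=\langle S\rangle U$ for some finite subset $S$ of $N$.
\end{lemma}

\begin{proof}
Take a compact symmetric generating set $\Sigma$ with $1\in\Sigma=U\Sigma U$. It is a finite union of left cosets of $U$, each of which meets $N$. So $\Sigma=SU$ with $S\subseteq N$ finite, and then $\Sigma^n=S^nU$ for all $n\geq1$.
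\end{proof}

\begin{lemma}[cf.\ \cite{CM}, Corollary 4.1]\label{sin}
Let $E$ be a compactly generated t.d.l.c.\ group such that $R(E)$ is discrete. Then every neighbourhood of $1$ contains a compact open normal subgroup $V$ with $V\cap R(E)=1$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be a compact symmetric generating set. Inside the given neighbourhood choose compact open subgroups $W\leq U$ such that $U\cap R(E)=1$ and $W^g\leq U$ for all $g\in\Sigma$. The compact set $U\setminus W$ is disjoint from $R(E)$, hence from some open normal subgroup $H$ of finite index. Put $V=H\cap U=H\cap W$. Then $V^g\leq H\cap U=V$ for all $g\in\Sigma$.
\end{proof}

We shall construct topological groups by the following standard device.
\begin{description}
\item[(T)] Let an abstract group $H$ be generated by a profinite group $U$ and some further elements, each of which induces by conjugation a topological isomorphism between two open subgroups of $U$. Then $H$ has a unique group topology for which $U$, with its given topology, is an open subgroup.
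\end{description}

For example, let $G=\langle U,S\rangle$ be a t.d.l.c.\ group, where $U$ is a compact open subgroup and $S$ is finite. Choose an open normal subgroup $W$ of $U$ such that $W^s\leq U$ for all $s\in S$, and form the HNN extension
\begin{equation}\label{hnn}
G^{*}=\langle\, U,\ t_s\ (s\in S)\mid t_s^{-1}xt_s=x^s\ \ (x\in W,\ s\in S)\,\rangle .
\end{equation}
By (T) this is a t.d.l.c.\ group, and it is visibly compactly presented. The epimorphism $G^*\to G$ that fixes $U$ and sends $t_s$ to $s$ is continuous and open. Its kernel $D^*$ meets $U$ trivially, so it is discrete.

\subsection*{Statement and first consequences}

The following result replaces $G$ by a group that has a compact open \emph{normal} subgroup, without changing a given quotient $G/N$.

\medskip

\noindent\textbf{Key Theorem.} \emph{Let $G$ be a compactly presented t.d.l.c.\ group and $N$ a dense normal subgroup. Then $G=\widetilde G/D$, where $\widetilde G$ is a t.d.l.c.\ group and $D$ is a finitely generated discrete central subgroup, and $\widetilde G$ has a closed normal subgroup $L$ such that}
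\begin{description}
\item[(i)] \emph{$L$ lies in $R(\widetilde G)$ and in the preimage $\widetilde N$ of $N$;}
\item[(ii)] \emph{$E=\widetilde G/L$ is compactly presented;}
\item[(iii)] \emph{$E$ has a compact open normal subgroup $V$ with $V\cap R(E)=1$.}
\end{description}

Whenever we apply this we put $M=\widetilde N/L$. Then $M$ is dense in $E$, and $E/M\cong G/N$. By (i), the groups $\widetilde G$ and $E$ have the same profinite completion, so that
\begin{equation}\label{hats}
\widehat G=\widehat E/\overline{\iota(D)} .
\end{equation}
By (ii) and (P1), the discrete group $E/V$ is finitely presented. By (iii), $\iota$ maps $V$ isomorphically onto a closed normal subgroup of $\widehat E$.

\begin{proof}[Proof of Theorem \ref{dense}]
Lift the given finite subset of $N$ to $\widetilde N$ and adjoin generators of $D$. By (\ref{hats}) we obtain a finite subset of $M$ whose image generates $\widehat E$ topologically. Using Lemma \ref{gens}, enlarge it to a symmetric subset $\{y_1,\dots,y_r\}$ of $M$ such that $\Delta=\langle y_1,\dots,y_r\rangle$ satisfies $E=\Delta V$.

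Let $B$ be the preimage in $V$ of $[\iota(V),\widehat E]$. By Theorem \ref{NSb}, $B$ is a compact normal subgroup of $E$. Moreover, as $\iota$ is injective on $V$, each element of $B$ is a product of commutators $[v,y_i]$ with $v\in V$. Hence $B\leq M$. Factoring out $B$, we may suppose that $V$ is central in $E$. It remains true that $\Delta$ has dense image in every continuous profinite quotient of $E$.

The group $\Delta$ is finitely generated and $\Delta/(\Delta\cap V)\cong E/V$ is finitely presented. So the central subgroup $\Delta\cap V$ is finitely generated. Let $V_0$ be its closure. Then $\Delta V_0\cap V=V_0$, so $E/V_0$ is the direct product of the profinite group $V/V_0$ and the discrete group $\Delta V_0/V_0$. The projection $E\to V/V_0$ is continuous and kills $\Delta$; therefore $V=V_0$.

Thus $V$ is a topologically finitely generated abelian profinite group, and for each $n\geq1$ its subgroup $V^n$ of $n$th powers is open. As $M$ is dense, $E=MV^n$ for every $n$. It follows that $E/M$ is abelian and divisible.
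\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{verbal}]
Let $\Gamma$ be a dense $d$-generator subgroup of $G$, and let $N$ be either a normal subgroup of finite index or $w(G)$. In both cases $G/N$ has finite exponent and $\Gamma\cap N$ has finite index in $\Gamma$. So $\Gamma\cap N$ is finitely generated, and its closure $H$ has finite index in $G$. Hence $H$ is open and compactly presented.

Theorem \ref{dense} applies to $N\cap H$ in $H$, and shows that $H/(N\cap H)$ is divisible. Having finite exponent, this group is trivial. So $N$ contains $H$ and is open.
\end{proof}

\section{Extending homomorphisms}

Here we prove Theorem \ref{extend}, beginning with uniqueness. By Lemma \ref{gens}, $G=\Delta U$ where $\Delta$ is finitely generated and $U$ is compact. Hence
\begin{equation}\label{product}
\widehat G=\overline{\iota(\Delta)}\,\iota(U),
\end{equation}
the right-hand side being compact and dense. A homomorphism from $\widehat G$ to a finite group is continuous on $\overline{\iota(\Delta)}$, by Theorem \ref{NSa}. It is therefore determined by its values on $\iota(G)$.

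\subsection*{Compactly presented groups}

Let $G$ be compactly presented, and let $\phi$ be any homomorphism from $G$ to a finite group $Q$. Put $N=\ker\phi$.

\medskip

\textbf{Case 1:} $N$ is dense. Apply the Key Theorem, and write $\phi$ also for the induced homomorphism $E\to Q$. Choose a finitely generated subgroup $\Delta$ with $E=\Delta V$. For each finite subset $T$ of $V$ put
\[
E_T=\overline{\langle\Delta,T\rangle},\qquad V_T=E_T\cap V,\qquad P_T=\overline{\iota(E_T)}\leq\widehat E .
\]
Since $V_T$ is compact and $E_T/V_T\cong E/V$, the group $E_T$ is compactly presented, by (P3). Theorem \ref{main} now shows that $\phi$ is continuous on $E_T$.

The natural epimorphism $\widehat{E_T}\to P_T$ is injective. Indeed, an element of its kernel has trivial image in $\widehat{E/V}=\widehat{E_T/V_T}$, so it is the image of an element of the compact group $V_T$; and $V_T$ embeds in $\widehat E$. Hence there is a unique continuous homomorphism $\psi_T:P_T\to Q$ with $\psi_T\iota=\phi$ on $E_T$.

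By uniqueness, the $\psi_T$ are compatible as $T$ increases. The directed union of the $E_T$ is $E$. The directed union of the $P_T$ contains $\overline{\iota(\Delta)}\iota(V)$, which is $\widehat E$ just as in (\ref{product}). So the $\psi_T$ combine to give a homomorphism $\psi:\widehat E\to Q$ with $\psi\iota=\phi$.

Finally, $\psi$ kills $\iota(D)$. Since $D$ is finitely generated, Theorem \ref{NSa} shows that $\psi$ kills $\overline{\iota(D)}$. By (\ref{hats}), $\psi$ factors through $\widehat G$.

\medskip

\textbf{Case 2:} $N$ is arbitrary. The subgroup $H=\overline N$ is open, normal and of finite index in $G$. We may regard $\widehat H$ as an open normal subgroup of $\widehat G$, with $\iota^{-1}(\widehat H)=H$ and $\widehat G=\iota(G)\widehat H$. By Case 1, $\phi|_H$ extends to a homomorphism $\psi_0:\widehat H\to Q$. Uniqueness, applied to $H$, gives
\[
\psi_0(x^{\iota(g)})=\psi_0(x)^{\phi(g)}\qquad(x\in\widehat H,\ g\in G).
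\]
So $\psi(\iota(g)x)=\phi(g)\psi_0(x)$ is a well-defined homomorphism on $\widehat G$ extending $\phi$.

\medskip

Thus $\psi\mapsto\psi\iota$ is a bijection from the homomorphisms $\widehat G\to Q$ to the homomorphisms $G\to Q$. By the definition of $\widehat G$, it matches the continuous ones with the continuous ones. This proves part (i).

\subsection*{Compactly generated groups}

For part (ii) we need one more observation.

\begin{lemma}\label{prosol}
Let $H$ be a compactly generated t.d.l.c.\ group, $U$ a compact open subgroup, and $K=\bigcap_{h\in H}U^h$. Then $\widehat H$ has a closed normal subgroup $V$ such that $\widehat H/V$ is topologically finitely generated and $V\iota(K)/\iota(K)$ is prosoluble.
\end{lemma}

\begin{proof}
Take a compact symmetric generating set $\Sigma$ with $1\in\Sigma=U\Sigma U$, and define
\[
U_0=U,\qquad U_{j+1}=\bigcap_{g\in\Sigma}U_j^g .
\]
Each $U_j$ is normal in $U$, and $\Sigma$ is a finite union of cosets $Ug$. So each of these intersections has finitely many distinct terms. The $U_j$ therefore form a descending chain of open subgroups, with intersection $K$. If $j\geq2$ and $g,h\in\Sigma$, then
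\[
U_j^g\leq U_{j-1}\leq U_1\leq U^h .
\]
As $U^h$ normalizes $U_j^h$, it follows that for $j\geq 2$ the subgroups $U_j^g$ $(g\in\Sigma)$ normalize one another.

By Lemma \ref{sin}, the group $H/R(H)$ has a compact open normal subgroup contained in the image of $U_2$. Let $V$ be its image in $\widehat H$. The corresponding quotient of $H$ is discrete and finitely generated, so $\widehat H/V$ is topologically finitely generated.

Let $F$ be a finite continuous quotient of $\widehat H/\iota(K)$, and $\eta:H\to F$ the associated map. Let $A$ be the last term of the derived series of the image of $V$ in $F$. Then $A$ is a perfect normal subgroup of $F$ contained in $\eta(U_2)$, and we must show that $A=1$.

Suppose that $A\leq\eta(U_j)$ for some $j\geq2$, and let $H_1,\dots,H_k$ be the subgroups $U_j^g$ with $g\in\Sigma$. Then $A\leq\eta(H_i)$ for each $i$. Since the $H_i$ normalize one another,
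\[
A=[A,\dots,A]\leq\eta([H_1,\dots,H_k])\leq\eta(H_1\cap\dots\cap H_k)=\eta(U_{j+1}).
\]
So $A\leq\eta(U_j)$ for all $j$. But $\ker\eta$ is open and contains $K$, so by compactness it contains some $U_j$. Hence $A=1$.
\end{proof}

Now let $G$ be compactly generated and $\phi:G\to Q$ surjective. Write $G=G^*/D^*$ as in (\ref{hnn}), and let $P$ be the profinite completion of $G^*$. By part (i), the lift of $\phi$ to $G^*$ extends to an epimorphism $\psi:P\to Q$. We have $\widehat G=P/Z$, where $Z=\overline{\iota(D^*)}$. So it suffices to prove that the normal subgroup $\psi(Z)$ of $Q$ is soluble.

Apply Lemma \ref{prosol} to $G^*$ and $U$ to obtain $K$ and $V$, and put $Q_0=\psi\iota(K)$. We make three remarks.

First, the homomorphism $P\to Q/\psi(V)$ factors through $P/V$, so it is continuous by Theorem \ref{NSa}. It kills $\iota(D^*)$, and therefore $\psi(Z)\leq\psi(V)$.

Secondly, $\psi(V)Q_0/Q_0$ is a finite quotient of the prosoluble group $V\iota(K)/\iota(K)$. It is already the image of some topologically finitely generated closed subgroup, on which the quotient map is continuous by Theorem \ref{NSa}. Hence it is soluble.

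Thirdly, $[K,D^*]\leq K\cap D^*=1$. So $Z$ centralizes $\iota(K)$, and $\psi(Z)\cap Q_0$ is abelian.

Together these show that $\psi(Z)$ is soluble, and Theorem \ref{extend} is proved.

\medskip

The implication (c)$\Rightarrow$(a) of Theorem \ref{soluble} follows. Let $G$ be topologically finitely generated, hence compactly generated, and let $N$ be normal of finite index. Put $H/N=\mathrm{Sol}(G/N)$. The map $G\to G/H$ extends to $\widehat G$, and the extension is continuous by Theorem \ref{NSa}. So $H$ is open, and $\overline N/N\leq H/N$ is soluble.

\section{Proof of the Key Theorem}

\subsection*{The general idea}

We have to find a large compact subgroup inside $N$. Fix a compact open subgroup $U$. Commutators of elements of $N$ with elements of $U$ lie in $N$, and we shall multiply together finitely many of them, taking the elements of $U$ at random. This gives a probability measure whose support is a compact subset of $N\cap U$.

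With suitable choices, the Fourier coefficient of this measure at an irreducible representation $\pi$ of $U$ is exactly zero unless $\pi$ extends to a fixed central extension $\widetilde G$ of $G$. The representations that do extend are trivial on $R(\widetilde G)\cap U$. So the measure is invariant under this subgroup, which must then lie in $N$. No estimates are involved, and this is why the structure of $U$ plays no part.

\subsection*{Products of commutators}

Representations of profinite groups will be continuous, complex and finite-dimensional. The following extension of Burnside's theorem on zeros of characters is due to Navarro. It is stated in \cite{Na} for finite groups, and the profinite case follows on passing to a finite quotient.

\begin{lemma}[\cite{Na}, Theorem A]\label{navarro}
Let $\chi$ be an irreducible character of a profinite group $U$, and $W_1$ an open normal subgroup. If the restriction of $\chi$ to $W_1$ is reducible, then $\chi$ vanishes identically on some coset of $W_1$.
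\end{lemma}

\begin{proposition}\label{fourier}
Let $W_1\leq W$ be open normal subgroups of a profinite group $U$. Let $f_1,\dots,f_m$ be a transversal to $W_1$ in $U$, and let $\theta_1,\dots,\theta_k:W\to U$ be continuous homomorphisms. Let $\Pi$ be the set of irreducible representations $\pi$ of $U$ such that
\begin{description}
\item[(a)] $\pi|_{W_1}$ is irreducible, and
\item[(b)] $\pi\theta_j$ is equivalent to $\pi|_W$ for each $j$.
\end{description}
Then
\begin{equation}\label{cover}
\bigcap_{\pi\in\Pi}\ker\pi\ \subseteq\ \prod_{i=1}^m[U,f_i]\cdot\prod_{j=1}^k\{x^{-1}\theta_j(x)\mid x\in W\}.
\end{equation}
\end{proposition}

\begin{proof}
Let $\mu$ be the image of the normalized Haar measure on $U^m\times W^k$ under the continuous map
\[
(u_1,\dots,u_m,x_1,\dots,x_k)\longmapsto\prod_{i=1}^m[u_i,f_i]\cdot\prod_{j=1}^kx_j^{-1}\theta_j(x_j).
\]
The support of $\mu$ is the right-hand side of (\ref{cover}), and it contains $1$. Let $\pi$ be an irreducible representation of $U$ with character $\chi$. Then
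\[
\widehat\mu(\pi):=\int_U\pi\,d\mu=A_1\cdots A_mT_1\cdots T_k,
\]
where
\[
A_i=\int_U\pi([u,f_i])\,du=\frac{\overline{\chi(f_i)}}{\chi(1)}\,\pi(f_i),\qquad
T_j=\int_W\pi(x)^{-1}\pi(\theta_j(x))\,dx .
\]
The formula for $A_i$, in which the bar is complex conjugation, comes from Schur's lemma.

If (a) fails, then some $A_i$ is zero, by Lemma \ref{navarro}. Suppose that (a) holds, so that $\pi|_W$ is irreducible. Substituting $xy$ for $x$ in the integral gives
\[
\pi(y)T_j=T_j\pi(\theta_j(y))\qquad(y\in W).
\]
The image of $T_j$ is therefore $\pi(W)$-invariant, so $T_j$ is either zero or invertible. In the latter case it is an equivalence between $\pi\theta_j$ and $\pi|_W$. Hence if (b) fails, some $T_j$ is zero.

Thus $\widehat\mu(\pi)=0$ whenever $\pi\notin\Pi$. If $c$ belongs to the left-hand side of (\ref{cover}), it follows that $\pi(c)\widehat\mu(\pi)=\widehat\mu(\pi)$ for \emph{every} irreducible $\pi$. By the Peter--Weyl theorem, $\mu$ is invariant under left translation by $c$. So its support contains $c\cdot1=c$.
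\end{proof}

\subsection*{The proof}

Let $G$ be a compactly presented t.d.l.c.\ group and $N$ a dense normal subgroup. Fix a compact open subgroup $U$.

\medskip

\textbf{Step 1:} \emph{the central extension.} By Lemma \ref{gens}, $G=\langle U,S\rangle$ for some finite subset $S$ of $N$. Choose $W$ and form $G^*$ as in (\ref{hnn}), so that $G=G^*/D^*$. Since $D^*$ is discrete, (P2) shows that it is the normal closure of a finite set $F$. Put
\[
\widetilde G=G^*/[D^*,G^*],\qquad D=D^*/[D^*,G^*].
\]
Then $D$ is discrete, central, and generated by the image of $F$. By (P3), $\widetilde G$ is compactly presented. We regard $U$ as an open subgroup of each of $G^*$, $\widetilde G$ and $G$.

\medskip

\textbf{Step 2:} \emph{a compact subgroup of $N$.} Elements of a discrete normal subgroup have open centralizers. So $U$ has an open normal subgroup $W_1\leq W$ that centralizes $F$ in $G^*$. As $N$ is dense, we can choose a transversal $f_1,\dots,f_m$ to $W_1$ in $U$ consisting of elements of $N$.

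Apply Proposition \ref{fourier} to the homomorphisms $\theta_s(x)=x^s$ $(s\in S)$. All the elements $[u,f_i]$ and $x^{-1}\theta_s(x)=[x,s]$ lie in $N$. Hence
\begin{equation}\label{inN}
\bigcap_{\pi\in\Pi}\ker\pi\leq N .
\end{equation}

\textbf{Step 3:} \emph{each $\pi\in\Pi$ is trivial on $R(\widetilde G)\cap U$.} By (b) there are invertible matrices $\rho(t_s)$ such that
\[
\rho(t_s)^{-1}\pi(x)\rho(t_s)=\pi(x^s)\qquad(x\in W,\ s\in S).
\]
These extend $\pi$ to a representation $\rho$ of $G^*$. The matrices in $\rho(F)$ commute with $\pi(W_1)$, so by (a) they are scalar. Hence $\rho(D^*)$ consists of scalars, and $\rho$ factors through $\widetilde G$.

The kernel of $\rho$ is open, because it contains $\ker\pi$. The image of $\rho$ is generated by the finite group $\pi(U)$ and the $\rho(t_s)$. It is thus a finitely generated linear group, and is residually finite by Mal'cev's theorem. So $\ker\rho$ is an intersection of open normal subgroups of finite index, and it contains $R(\widetilde G)$.

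\medskip

\textbf{Conclusion.} Let $L$ be the normal closure in $\widetilde G$ of the compact group $R(\widetilde G)\cap U$. By (\ref{inN}) and Step 3, $L\leq\widetilde N$. Also $L$ is an open subgroup of the closed group $R(\widetilde G)$, so $L$ is closed. By (P1), $E=\widetilde G/L$ is compactly presented. Finally $R(E)=R(\widetilde G)/L$ is discrete, and Lemma \ref{sin} supplies the subgroup $V$. \ \rule{0.5em}{0.5em}

\section{Realizing soluble groups}

It remains to prove (a)$\Rightarrow$(b) in Theorem \ref{soluble}. In the example of \S1, a compact open subgroup is a Cartesian power of $\F_p$, and a finitely generated subgroup accounts for its finitely supported elements. We shall reproduce this situation for iterated wreath products, adding one layer at a time. Groups act on the left in this section.

Let $Q$ be a permutation group on a finite set $\Omega$. Then $Q^{\N}$ acts faithfully on $I=\Omega\times\N$, by $q(\omega,n)=(q_n\omega,n)$.

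\medskip

\noindent\textbf{Definition.} A \emph{model} of $(Q,\Omega)$ consists of
\begin{itemize}
\item a t.d.l.c.\ group $G=\langle U,\Gamma\rangle$, where $U$ is a compact open subgroup and $\Gamma$ is a finitely generated subgroup,
\item a continuous homomorphism $\pi:U\to Q^{\N}$, and
\item a $G$-set $X\supseteq I$ with open point stabilizers,
\end{itemize}
satisfying the following conditions.
\begin{description}
\item[(M1)] $ui=\pi(u)i$ for all $u\in U$ and $i\in I$, and $I$ lies in a single $\Gamma$-orbit.
\item[(M2)] For each $\gamma\in\Gamma$ there is an open subgroup $U_\gamma$ of $U$ such that $u^\gamma\in U$ and $\pi(u^\gamma)=\pi(u)$ for all $u\in U_\gamma$.
\item[(M3)] $\pi(\Gamma\cap U)\supseteq Q^{(\N)}$.
\item[(M4)] There is a homomorphism $\Phi:G\to Q^{\N}/Q^{(\N)}$ that is trivial on $\Gamma$ and is induced by $\pi$ on $U$.
\end{description}
It is enough to check (M2) on generators of $\Gamma$. The trivial group on one point has a model: take $G=\Gamma=X=\Z$ and $U=1$.

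\begin{proposition}\label{step}
If $(Q,\Omega)$ has a model and $p$ is a prime, then the wreath product $Q_1=\F_p^{\Omega}\rtimes Q$, acting on $\Omega_1=\F_p\times\Omega$, has a model.
\end{proposition}

\begin{proof}
We regard $Q_1$ as a group of affine transformations of $\F_p^\Omega$, and $\Omega_1$ as the set of affine functions $a\mapsto a_\omega+c$ on $\F_p^\Omega$, where $\omega\in\Omega$ and $c\in\F_p$. Fix a model of $(Q,\Omega)$.

\medskip

\textbf{Step 1:} \emph{a linear group.} Consider the locally compact vector space
\[
Y=Y^-\oplus Y^+\oplus Y^0=\F_p^{(X)}\oplus\F_p^{X}\oplus\F_p^{I},
\]
in which the first summand is discrete and the other two are compact. We index its coordinates by symbols $x^-,x^+$ $(x\in X)$ and $i^0$ $(i\in I)$. Let $e_a$ be the unit vector with index $a$, and let $E_{ab}$ be the linear map $y\mapsto y_be_a$. For a finite set $C$ of indices, let $\GL(C)$ act on the coordinates in $C$ and leave the others unchanged.

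For $u\in U$, let $\sigma(u)$ be the automorphism of $Y$ that permutes the coordinates of all three summands according to $u$. For $\gamma\in\Gamma$, let $\tau(\gamma)$ permute the coordinates of $Y^-$ and $Y^+$ according to $\gamma$, and act \emph{trivially} on $Y^0$. Put
\[
\alpha=1+\sum_{i\in I}E_{i^0i^-},\qquad\beta=1+\sum_{i\in I}E_{i^+i^0}.
\]
These are continuous automorphisms of $Y$, and they commute with $\sigma(U)$ because $U$ preserves $I$.

Choose $x_0\in I$ and a finite symmetric generating set $S$ of $\Gamma$ containing $1$. Put
\[
C_0=\{(sx_0)^-,(sx_0)^+\mid s\in S\},\qquad
\Lambda=\langle\tau(\Gamma),\ \alpha,\ \beta,\ \GL(C_0)\rangle .
\]
The group $\Lambda$ is finitely generated.

Give $\sigma(U)$ its profinite topology as a quotient of $U$. An open subgroup of $\sigma(U)$ centralizes $\GL(C_0)$. By (M1) and (M2),
\begin{equation}\label{conj}
\sigma(u)^{\tau(\gamma)}=\sigma(u^\gamma)\qquad(\gamma\in\Gamma,\ u\in U_\gamma).
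\end{equation}
So (T) makes $A=\langle\sigma(U),\Lambda\rangle$ a t.d.l.c.\ group with compact open subgroup $\sigma(U)$. The action of $\sigma(U)$ on $Y$ is continuous, since point stabilizers in $X$ are open. Hence the action of $A$ is continuous, and $Y\rtimes A$ is a t.d.l.c.\ group of affine transformations of $Y$.

\medskip

\textbf{Step 2:} \emph{finitary matrices.} Let $\mathcal B$ consist of the indices $x^-,x^+$ with $x\in\Gamma x_0$ and the indices $i^0$ with $i\in I$. We claim that
\begin{equation}\label{finitary}
\GL(C)\leq\Lambda\quad\text{for every finite }C\subseteq\mathcal B .
\end{equation}
We use the identity
\begin{equation}\label{comm}
[1+J,\,1+J']=1+JJ'\qquad\text{if }J^2=J'^{\,2}=J'J=0 .
\end{equation}
For distinct $a,b\in\mathcal B$ write $a\to b$ if $1+E_{ab}\in\Lambda$. By (\ref{comm}), if $a\to b\to c$ and $a\neq c$, then $a\to c$.

The group $\Lambda$ contains $\GL(\gamma C_0)$ for each $\gamma\in\Gamma$. The sets $\gamma C_0$ and $\gamma sC_0$ overlap when $s\in S$. So $a\to b$ for any two distinct indices of the form $x^{\pm}$ with $x\in\Gamma x_0$. For $i\in I\subseteq\Gamma x_0$, the identity (\ref{comm}) gives
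\[
[\alpha,\,1+E_{i^-i^+}]=1+E_{i^0i^+},\qquad[1+E_{i^-i^+},\,\beta]=1+E_{i^-i^0},
\]
so $i^-\to i^0\to i^+$. Hence $a\to b$ for all distinct $a,b\in\mathcal B$. When $C\supseteq C_0$, the elementary matrices together with $\GL(C_0)$ generate $\GL(C)$. This proves (\ref{finitary}).

\medskip

\textbf{Step 3:} \emph{the new model.} Fix $b_0\in\mathcal B$. Inside $Y\rtimes A$, with vectors acting as translations, put
\[
U_1=(Y^+\oplus Y^0)\rtimes\sigma(U),\qquad\Gamma_1=\langle\Lambda,e_{b_0}\rangle,\qquad G_1=\langle U_1,\Gamma_1\rangle .
\]
Then $U_1$ is compact and open, and $\Gamma_1$ is finitely generated. By (\ref{finitary}), $\Gamma_1$ contains the translation $e_b$ for every $b\in\mathcal B$. The affine action of $U_1$ on
\[
Y/(Y^-\oplus Y^+)=\F_p^I=(\F_p^\Omega)^{\N}
\]
defines a continuous homomorphism $\pi_1:U_1\to Q_1^{\N}$. Explicitly, $\pi_1(l,\sigma(u))=(l^0,\pi(u))$, where $l^0$ is the $Y^0$-component of $l$.

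Let $X_1$ be the $G_1$-orbit of the function $y\mapsto y_{b_0}$ among the affine functions on $Y$. This function has an open stabilizer, so all points of $X_1$ do. Its $\Gamma_1$-orbit contains every function $y\mapsto y_b+c$ with $b\in\mathcal B$ and $c\in\F_p$. We identify $\Omega_1\times\N$ with the set of functions $y\mapsto y_{i^0}+c$ $(i\in I,\ c\in\F_p)$. Then (M1) holds.

We check (M2) on generators. For $\tau(\gamma)$ it follows from (\ref{conj}) and the equation $\pi(u^\gamma)=\pi(u)$, because $\tau(\gamma)$ preserves $Y^+\oplus Y^0$ and does not change $l^0$. The maps $\alpha$ and $\beta$ also preserve $Y^+\oplus Y^0$ without changing $l^0$, and they commute with $\sigma(U)$. The group $\GL(C_0)$ and the translation $e_{b_0}$ centralize an open subgroup of $U_1$.

For (M3), let $q\in Q^{(\N)}$ and choose $\gamma\in\Gamma\cap U$ with $\pi(\gamma)=q$. The map $\sigma(\gamma)\tau(\gamma)^{-1}$ permutes finitely many coordinates of $Y^0$ and fixes all the other coordinates of $Y$. By (\ref{finitary}) it lies in $\Lambda$. Hence $\sigma(\gamma)\in\Gamma_1\cap U_1$, and $\pi_1(\sigma(\gamma))=q$. As $\Gamma_1\cap U_1$ also contains the translations by $\F_p^{(I)}\leq Y^0$, its image contains $Q_1^{(\N)}$.

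For (M4), consider the subspace $Y_{\mathrm f}=Y^-\oplus Y^+\oplus\F_p^{(I)}$. It is $A$-invariant, so $G_1$ acts affinely on $Y/Y_{\mathrm f}=\F_p^I/\F_p^{(I)}$. Each generator of $\Gamma_1$ acts trivially, and $U_1$ acts through $\pi_1$. Since $Q_1$ is faithful on $\F_p^\Omega$, the kernel of the action of $Q_1^{\N}$ on $\F_p^I/\F_p^{(I)}$ is exactly $Q_1^{(\N)}$. So this action of $G_1$ gives the required homomorphism to $Q_1^{\N}/Q_1^{(\N)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{soluble}, (a)$\Rightarrow$(b)]
Let $Q$ be a finite soluble group. The Kaloujnine--Krasner theorem, applied to a composition series, embeds $Q$ in an iterated permutational wreath product $\mathcal W$ of groups of prime order. By Proposition \ref{step} and induction, $\mathcal W$ has a model $(G,U,\Gamma,\pi,X)$, with a homomorphism $\Phi$ as in (M4).

Put $U_Q=\pi^{-1}(Q^{\N})$, a closed subgroup of $U$. By (M2), conjugation by $\gamma\in\Gamma$ maps $U_Q\cap U_\gamma$ onto $U_Q\cap U_\gamma^{\gamma}$, and both of these are open in $U_Q$. So (T) gives the group $\langle U_Q,\Gamma\rangle$ a t.d.l.c.\ topology in which $U_Q$ is open. Let $H$ be the closure of $\Gamma$ in this topology. Then $H$ is a topologically finitely generated locally compact group.

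The subgroup $\pi(H\cap U_Q)$ of $Q^{\N}$ is compact, and it contains $Q^{(\N)}$ by (M3). It is therefore all of $Q^{\N}$. As $\Phi$ is trivial on $\Gamma$, it follows that
\[
\Phi(H)=\Phi(U_Q)\cong Q^{\N}/Q^{(\N)} .
\]
Taking limits along a non-principal ultrafilter on $\N$ maps this group onto $Q$. We obtain an epimorphism $H\to Q$ whose kernel contains $\Gamma$, and is therefore dense.
\end{proof}

\end{document}
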